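\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Naff}{N_\mathrm{aff}}
\renewcommand{\epsilon}{\varepsilon}

\title{Points of bounded height on curves over $\FF_q[t]$:\\ upper and lower bounds in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible plane curve of degree $d$ over $\FF_q(t)$ has $O(qd^4H^{2/d})$ points of height at most $H$, in every characteristic. We also prove the bound $O(qdH^{2/d}+d^c)$, whose main term is optimal, and its analogue for affine curves. All constants are absolute. In the other direction, the exponent $4$ in the first bound cannot be lowered below $9/4$, and it cannot be brought arbitrarily close to $2$ at the price of any fixed power of $q$.
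\end{abstract}

\section{Introduction}

Let $C$ be an integral plane curve of degree $d$ over $\QQ$, and let $N(C;B)$ count its rational points of height at most $B$. The determinant method of Bombieri and Pila \cite{BP}, in the forms given to it by Heath-Brown \cite{HB} and Salberger \cite{Sal}, bounds this number in terms of $d$ and $B$ alone. Walsh \cite{Wal} reached the optimal order $B^{2/d}$, and Castryck, Cluckers, Dittmann and Nguyen \cite{CCDN} showed that $N(C;B)\ll d^4B^{2/d}$. Binyamini, Cluckers and Novikov \cite{BCN} replaced $d^4$ by $d^2$ times a power of $\log B$.

We study the dependence on $d$ over $K=\FF_q(t)$. The logarithmic height of a tuple of polynomials is the largest of their degrees, and that of a point of $\PP^2(K)$ is computed from coprime polynomial coordinates. Let $\ell\geq 1$ be an integer. For a form $f\in\FF_q[t][x_0,x_1,x_2]$, let $N(f;\ell)$ be the number of its zeros in $\PP^2(K)$ of logarithmic height less than $\ell$. For $f\in\FF_q[t][x_1,x_2]$, define $\Naff(f;\ell)$ in the same way using zeros in $\FF_q[t]^2$.

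For irreducible $f$ of degree $d$, Vermeulen \cite[Thm.\,1.1]{Ver} proved
\begin{equation}\label{eq:ver}
N(f;\ell)\ll_\epsilon q^{1+\epsilon}d^{\kappa}q^{\frac{2(\ell-1)}{d}}.
\end{equation}
Here $\kappa=8$ in general, $\kappa=14/3$ if $\operatorname{char}K>d(d-1)$, and $\kappa=4$ if $(\operatorname{char}K)^{1-\epsilon}>27d^4$. Paredes and Sasyk \cite{PS} extended this to all global function fields, again with $d^8$ in small characteristic. Binyamini, Cluckers and Kato \cite{BCK} proved
\begin{equation}\label{eq:bck}
N(f;\ell)\ll_q d^2\ell^{12}q^{\frac{2(\ell-1)}{d}}.
\end{equation}

Our first result gives $\kappa=4$ in every characteristic, and $\kappa=0$ in a range containing the one where $\kappa=4$ was known. It also removes $q^\epsilon$.

\begin{theorem}\label{thm:four}
Let $f\in\FF_q[t][x_0,x_1,x_2]$ be an irreducible form of degree $d\geq 1$. Then
\[
N(f;\ell)\ll qd^4q^{\frac{2(\ell-1)}{d}}.
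\]
If $q^{1-\epsilon}\geq d^4$ for some $\epsilon>0$, then $N(f;\ell)\ll_\epsilon q^{1+\frac{2(\ell-1)}{d}}$.
\end{theorem}

Our second result confines the high powers of $d$ to a remainder which is polynomial in $d$ and independent of both $q$ and $\ell$.

\begin{theorem}\label{thm:proj}
There is an absolute constant $c$ such that every irreducible form $f\in\FF_q[t][x_0,x_1,x_2]$ of degree $d\geq 1$ satisfies
\[
N(f;\ell)\ll qd\,q^{\frac{2(\ell-1)}{d}}+d^c.
\]
\end{theorem}

The same proof applies to affine curves. Earlier bounds for these are due to Sedunova \cite{Sed}, to Cluckers, Forey and Loeser \cite{CFL}, and to \cite{Ver,PS,BCK}. Each of them loses at least a factor $\ell$.

\begin{theorem}\label{thm:aff}
There is an absolute constant $c$ such that every irreducible $f\in\FF_q[t][x_1,x_2]$ of degree $d\geq 1$ satisfies
\[
\Naff(f;\ell)\ll qd\,q^{\frac{\ell-1}{d}}+d^c.
\]
\end{theorem}

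Both main terms are optimal in $q$, $d$ and $\ell$ simultaneously, by Proposition \ref{prop:sharp}. In view of \eqref{eq:bck} one might expect \eqref{eq:ver} to hold for every $\kappa>2$. It does not.

\begin{theorem}\label{thm:lower}
In each of the following cases there are an absolutely irreducible form $f\in\FF_q[t][x_0,x_1,x_2]$ of degree $d$ and an integer $\ell$ with $q^{2(\ell-1)/d}\ll 1$ which have the stated properties.
\begin{enumerate}
\item[(i)] For every $q\geq 5$: $\ d=q^4$ and $N(f;\ell)\geq qd^{9/4}$.
\item[(ii)] For every $q$ and every integer $k\geq 4$: $\ q^{k^2}\leq d\leq q^{700k^2}$ and $N(f;\ell)\geq q^kd^2$.
\end{enumerate}
\end{theorem}

Taking $k>A$ and $q\to\infty$ in (ii) shows that for every $A$ there is a $\kappa>2$ for which the bound $O(q^Ad^\kappa q^{2(\ell-1)/d})$ fails. For fixed $q$, part (ii) gives infinitely many degrees $d$ with
\[
N(f;\ell)\gg d^2\exp\left(\tfrac{1}{27}\sqrt{\log q\log d}\right)q^{\frac{2(\ell-1)}{d}}.
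\]

Thus the best exponent in \eqref{eq:ver} valid in all characteristics lies between $9/4$ and $4$. We do not determine it, and we do not know whether $2+\epsilon$ is admissible for fixed $q$. The constant $c$ is effective but has not been optimized, and it must be at least $4$. For fixed $q$ and $\ell$ smaller than $d^{1/6}$, the bound \eqref{eq:bck} remains better than ours.

For the upper bounds we regard the points as sections of a fibred surface, and replace the determinant method by the Hodge index theorem and Gallagher's larger sieve \cite{Gal}. A Betti number then controls the bad primes in any characteristic. Theorem \ref{thm:proj} splits into two cases. If the minimal model of the surface is small, we sieve on it and gain from each blown-up point. If it is large, we combine a congruence condition with a packing argument, an idea of Helfgott and Venkatesh \cite{HV}; see also \cite{EV}. That step uses versions of Mumford's gap principle \cite{Mum} and of Brumer's rank bound \cite{Bru}. The curves in Theorem \ref{thm:lower} are forms of the additive group. Abramovich and Voloch \cite{AV} used such forms to produce curves with many rational points.

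\paragraph{Notation.} Implied constants are absolute unless a subscript says otherwise. From now on, height means logarithmic height. A prime is a monic irreducible $p\in\FF_q[t]$, and $|p|=q^{\deg p}$. We write $\FF_q[t]_{<k}$ for the polynomials of degree less than $k$. For $Q=q^m$, let $\FF_Q^\circ$ be the set of elements of degree exactly $m$ over $\FF_q$. It has at least $\max\{Q/2,\,Q-2\sqrt Q\}$ elements.

\section{Preliminary estimates}

\paragraph{Reductions.} The upper bounds are trivial for $d=1$, by a coordinate projection. The next lemma, applied to each factor over $\overline K$, shows that $N(f;\ell)\leq d^2$ if $f$ is irreducible but not absolutely irreducible.

\begin{lemma}\label{lem:descent}
An irreducible ternary form $G$ of degree $d$ over $\overline K$ with more than $d^2$ zeros in $\PP^2(K)$ is proportional to a form over $K$.
\end{lemma}
\begin{proof}
Write $G=\sum\alpha_iG_i$, with $K$-linearly independent $\alpha_i$ and non-zero forms $G_i$ over $K$. Every $K$-rational zero of $G$ is a zero of $G_1$. Apply B\'ezout's theorem.
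\end{proof}

So let $f$ be a primitive, absolutely irreducible form of degree $d\geq 2$. Let $e$ be the largest degree of a coefficient of $f$. Put
\[
h=\ell-1,\qquad \eta=e+dh,\qquad\text{and fix a real number }\gamma\geq \frac{2h}{d}-\frac{e}{d^2}.
\]

\paragraph{The fibred surface.} The form $f$ defines a geometrically integral surface $Y\subset\PP^1\times\PP^2$ over $\FF_q$, of bidegree $(e,d)$. Let $X$ be the minimal resolution of its normalization. Intersection numbers, components and Betti numbers are taken over $\overline{\FF}_q$. Let $F$ be the class of a fibre of $X\to\PP^1$, and let $L$ be the pullback of a line in $\PP^2$. Both are nef, and
\[
F^2=0,\qquad L\cdot F=d,\qquad L^2=e.
\]
By minimality, $K_X$ is non-negative on the curves contracted in $Y$. Adjunction on $Y$, the effectivity of the conductor and the negativity lemma therefore give
\begin{equation}\label{eq:adj}
K_X+\Delta\sim (d-3)L+(e-2)F,
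\end{equation}
where $\Delta$ is effective and lies over the singular locus of $Y$. The generic fibre of $X$ is geometrically integral, though possibly not smooth. Its arithmetic genus $g$ is at most $d^2/2$.

Let $S$ be the set of sections of $X\to\PP^1$ given by the smooth $K$-points of $f=0$ of height at most $h$. Then $N(f;\ell)\leq |S|+d^2$, and we may assume $S\neq\emptyset$. For $\sigma\in S$ we have $\sigma\cdot F=1$ and $\sigma\cdot L\leq h$. Since $\sigma$ is not contained in $\Delta$, \eqref{eq:adj} gives
\begin{equation}\label{eq:self}
-\sigma^2=K_X\cdot\sigma+2\leq\eta.
\end{equation}

We use two standard facts about a smooth projective surface $Z$, both valid in any characteristic. The first is Noether's formula
\[
b_2(Z)=12\chi(\mathcal O_Z)-K_Z^2-2+2b_1(Z),\qquad\text{where }\chi(\mathcal O_Z)\leq 1+h^0(K_Z).
\]
The second is the cone theorem \cite[Ch.\,1]{KM}. If $A$ is nef, then $K_Z+A$ is nef provided it is non-negative on the extremal rational curves $\Gamma$. These satisfy $-3\leq K_Z\cdot\Gamma<0$, and $K_Z\cdot\Gamma\geq-2$ unless $Z=\PP^2$.

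Let $n_u$ be the number of components of the fibre $X_u$. For $u\in\PP^1(\FF_Q)$, let $n_u(Q)$ be the number of those that are defined over $\FF_Q$.

\begin{lemma}\label{lem:betti}
We have $b_2(X)\ll d^2(e+1)$. Moreover $b_1(X)\leq 2g$, $\sum_u(n_u-1)\leq b_2(X)$, and
\[
\bigl|\#X_u(\FF_Q)-n_u(Q)Q-1\bigr|\leq 2g\sqrt Q\qquad(u\in\PP^1(\FF_Q)).
\]
The last three statements hold for every smooth projective model of the generic fibre.
\end{lemma}
\begin{proof}
The image of an integral fibre generates the Albanese variety. Indeed, the map from $X$ to the corresponding quotient contracts one fibre, hence all fibres, and so it is constant. Thus $b_1\leq 2g$. By Zariski's lemma, the fibre components span a space of dimension $\sum(n_u-1)$ modulo $F$.

There is a section, so each fibre has a component of multiplicity one. Hence $h^0(\mathcal O_{X_u})=1$, see \cite[Sec.\,9.1]{Liu}. It follows that $\operatorname{Pic}^0(X_u)$ has dimension $g$, and $b_1(X_u)\leq 2g$. The trace formula and Weil's bound give the point count.

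The divisor $A_1=dL+(e+1)F$ defines a birational morphism, so $h^0(A_1)\leq A_1^2+2$. By \eqref{eq:adj}, $A_1-K_X$ is effective, and so $h^0(K_X)\ll d^2(e+1)$. The divisor $A_2=L+F$ is positive on every curve not contracted in $Y$. By the cone theorem $K_X+3A_2$ is nef, whence
\[
-K_X^2\leq 6A_1\cdot A_2+9A_2^2\ll d(d+e).
\]
Noether's formula now bounds $b_2(X)$.
\end{proof}

\paragraph{The Hodge inequality.} Let $V$ be the orthogonal complement of $L$ and $F$ in the space of real divisor classes modulo numerical equivalence. By the Hodge index theorem, $\langle x,y\rangle=-x\cdot y$ is an inner product on $V$. Write $\widetilde E$ for the projection of a class $E$ to $V$, and put $v_\sigma=\widetilde\sigma$. Then
\[
\sigma=\frac{L}{d}+\Bigl(\frac{\sigma\cdot L}{d}-\frac{e}{d^2}\Bigr)F+v_\sigma .
\]
For $\sigma,\tau\in S$ and any class $E$ with $E\cdot F=0$ it follows that
\begin{equation}\label{eq:pair}
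\sigma\cdot\tau+\langle v_\sigma,v_\tau\rangle\leq\gamma,
\qquad
\langle v_\sigma,\widetilde E\rangle=\frac{E\cdot L}{d}-\sigma\cdot E .
\end{equation}
For non-empty $T\subseteq S$, let $v_T$ be the mean of the $v_\sigma$ with $\sigma\in T$. Averaging \eqref{eq:pair} and using \eqref{eq:self} gives
\begin{equation}\label{eq:hodge}
\frac{1}{|T|^2}\sum_{\substack{\sigma,\tau\in T\\ \sigma\neq\tau}}\sigma\cdot\tau\leq\gamma-|v_T|^2+\frac{\eta}{|T|}.
\end{equation}
The left side is non-negative. If $e>3dh$, then \eqref{eq:hodge} holds with $\gamma=-e/(3d^2)$, and $\eta\leq 4e/3$. This forces $|S|\leq 4d^2$. We therefore assume from now on that $e\leq 3dh$, so that $\eta\leq 4dh$.

\paragraph{The larger sieve.} Some care is needed to lose only one factor $q$.

\begin{lemma}\label{lem:sieve}
Let $T\subseteq S$ be non-empty and let $B\geq 1$. Suppose that for every power $Q>B$ of $q$ there is a set $P_Q\subseteq X(\FF_Q)$ lying over $\FF_Q^\circ$ such that, with $\delta_Q=(B/Q)^{1/10}$,
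\[
|P_Q|\leq Q^2(1+O(\delta_Q)),\qquad |\sigma\cap P_Q|\geq Q(1-O(\delta_Q))\quad\text{for all }\sigma\in T.
\]
Then
\[
|T|\ll qB\,q^{\gamma-|v_T|^2}+\eta\log q.
\]
If $B\ll q^{1-\epsilon}$, the factor $B$ may be replaced by $O_\epsilon(1)$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the number of triples $(\sigma,\tau,x)$ with $\sigma\neq\tau$ in $T$ and $x\in\sigma\cap\tau\cap P_Q$ is at least $|T|^2(1-O(\delta_Q))-Q|T|$. The sets $P_Q$ are disjoint.

Let $C$ be a large constant, let $m_1$ be least with $q^{m_1}>CB$, and put $\lambda=q^{m_1}/B\leq Cq$. The terms $O(\delta_Q)$ with $Q\geq q^{m_1}$ add up to some $\rho\ll\lambda^{-1/10}$, and we choose $C$ so that $\rho\leq 1/2$. Write $|T|=\mu q^M$ with $M\in\ZZ$ and $4\leq\mu<4q$. Summing over $q^{m_1}\leq Q\leq q^M$ and using \eqref{eq:hodge}, we get
\[
M-m_1+1-\rho-\frac2\mu\leq\gamma-|v_T|^2+\frac{\eta}{|T|}.
\]
This also holds if $M<m_1$. If $|T|\geq\eta\log q$, it gives
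\[
|T|\ll(\mu q^{2/\mu-1})\,(\lambda q^\rho)\,B\,q^{\gamma-|v_T|^2}.
\]
The first bracket is $O(1)$ and the second is $O(q)$. To see this, distinguish whether $\mu$, respectively $\lambda$, exceeds $\sqrt q$.

For the last statement we may assume that $q$ is large in terms of $\epsilon$. Then $m_1=1$, $\lambda B=q$ and $q^\rho\ll_\epsilon1$.
\end{proof}

\section{Points of bounded height on curves}

Take for $P_Q$ the set of all $\FF_Q$-points over $\FF_Q^\circ$. Lemma \ref{lem:betti} gives
\begin{equation}\label{eq:count}
|P_Q|\leq Q(Q+1+2g\sqrt Q)+b_2(X)Q.
\end{equation}
So Lemma \ref{lem:sieve} applies to $S$ and yields
\begin{equation}\label{eq:basic}
|S|\ll qB\,q^\gamma+\eta\log q,\qquad B=1+g^2+b_2(X)\ll d^2(d^2+e).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Take $\gamma=2h/d-e/d^2$ in \eqref{eq:basic}. We have $Bq^{-e/d^2}\ll d^4$ and $\eta\log q\leq 4dh\log q\leq 2d^2q^{2h/d}$. This proves the first bound.

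Now let $d^4\leq q^{1-\epsilon}$. If $e>2d^2$, then $Bq^{-e/d^2}\ll1$. Otherwise $B\ll q^{1-\epsilon}$, and we use the last part of Lemma \ref{lem:sieve}. The remaining terms are acceptable because $d^2\leq q$.
\end{proof}

\paragraph{The main estimate.} Theorem \ref{thm:proj} is the case $\gamma=2h/d$ of the following result.

\begin{theorem}\label{thm:main}
If $\gamma\geq\max\{h/d,\ 2h/d-e/d^2\}$, then $N(f;\ell)\ll qd\,q^\gamma+d^{O(1)}$.
\end{theorem}

Fix such a $\gamma$, so that $e\leq 3d^2\gamma$ and $\eta\leq 4d^2\gamma$. Put
\[
D=C_0qd^4(\gamma+1),\qquad\Lambda=\log_qD\geq1,
\]
where the absolute constant $C_0\geq 1$ is so large that $D$ exceeds $\gamma+\eta$ and $1+g^2+b_2(X)$.

Two distinct conjugate $(-1)$-curves in a fibre are disjoint. Otherwise they would support the whole fibre by Zariski's lemma, and a section in $S$ would meet both. So we can successively contract Galois orbits of vertical $(-1)$-curves. We obtain a morphism $X\to X_0$ over $\FF_q$, where $X_0$ is smooth and has no vertical $(-1)$-curves.

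If $g=0$, then $X_0$ is a $\PP^1$-bundle and $b_2(X_0)=2$. If $g\geq1$, then $K_{X_0}$ is non-negative on vertical curves, and the cone theorem shows that
\[
\omega=K_{X_0}+2F\quad\text{is nef}.
\]

\paragraph{Small minimal models.} We first treat a case which includes all rational curves.

\begin{proposition}\label{prop:small}
If $g^2+b_2(X_0)\leq d$, then $|S|\ll qd\,q^\gamma+D^{O(1)}$.
\end{proposition}
\begin{proof}
Over $\overline{\FF}_q$, the map $X\to X_0$ is a sequence of at most $D$ blow-ups at points $a$, possibly infinitely near. Let $E_a$ be the total transform of the exceptional curve of $a$, and put $\mu_a=E_a\cdot L/d$. The vectors $\widetilde E_a$ are orthonormal. By \eqref{eq:pair}, $\langle v_\sigma,\widetilde E_a\rangle$ equals $\mu_a-1$ if $\sigma$ passes through $a$, and $\mu_a$ otherwise.

Since $K_X\cdot E_a=-1$, some component of $E_a$ is not contracted in $Y$. Hence $\mu_a\geq 1/d$. If some points $a$ lie in one fibre and none is infinitely near another, then $F-\sum E_a$ is effective, and so $\sum\mu_a\leq1$. In particular, the points over $u\in\overline{\FF}_q$ with $\mu_a>1/2$ form a chain.

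If this chain is non-empty, let $a_u$ be its last point, and let $A_u$ be the set of blown-up points on the exceptional line of $a_u$. If it is empty, let $A_u$ be the set of blown-up points on the fibre $X_{0,u}$ itself. In both cases
\[
|A_u|\leq d,\qquad\sum_{a\in A_u}\mu_a\leq1,\qquad \mu_a\leq\tfrac12\quad(a\in A_u).
\]
Define the \emph{special classes} at $u$ as follows. For $a\in A_u$, the sections through $a$ form a class of weight $w=1-\mu_a$. If $a_u$ exists, the sections not through $a_u$ form a class of weight $w=\mu_{a_u}$. A section in one of these classes is called special at $u$. Conjugate elements $u$ give the same classes and weights, so we may speak of special classes at a prime $p$. We need three observations.

First, suppose that a non-empty set $T\subseteq S$ lies in special classes of weights $w_i$ at distinct primes $p_i$. Bessel's inequality, applied to the relevant $\widetilde E_a$ and their conjugates, gives
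\begin{equation}\label{eq:gain}
|v_T|^2\geq\sum_iw_i^2\deg p_i.
\end{equation}

Second, let $|p|=Q>d$. A class with $\mu_a\leq1/\log Q$ has $Q^{-w^2}\ll1/Q$. There are at most $1+\log Q$ other classes, and each has $w\geq1/2$. Hence
\begin{equation}\label{eq:weights}
\sum_{\text{special classes at }p}Q^{-w^2}\ll\frac dQ+Q^{-1/4}\log Q\ll\Bigl(\frac dQ\Bigr)^{1/5}.
\end{equation}

Third, let $P_Q$ be the set of points $\sigma(u)$ with $u\in\FF_Q^\circ$ and $\sigma\in S$ not special at $u$. The points of $P_Q$ over $u$ inject into the $\FF_Q$-points of $X_{0,u}$ or of the exceptional line of $a_u$. So \eqref{eq:count} holds with $b_2(X_0)$ in place of $b_2(X)$. For $Q>d$ this gives $|P_Q|\leq Q^2(1+O(\sqrt{d/Q}))$.

For $Q=q^m>d$, call $\sigma$ \emph{$Q$-exceptional} if it is special at more than $(d/Q)^{1/10}Q/m+20$ primes of degree $m$. There are at most $D$ blow-ups, so this forces $Q\leq D^2$. Lemma \ref{lem:sieve} with $B=d$ shows that $O(qd\,q^\gamma+D^2)$ sections are exceptional for no $Q$.

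Let $S_Q$ consist of the sections for which $Q$ is the largest exceptional value. Consider the intersections $T$ of $S_Q$ with $20$ special classes, taken at an ordered tuple of distinct primes of degree $m$. Every $\sigma\in S_Q$ lies in at least $(d/Q)^2(Q/m)^{20}$ of them. Lemma \ref{lem:sieve} applies to each non-empty $T$ with $B=Q$, and by \eqref{eq:gain} it gives
\[
|T|\ll qQ\,q^\gamma\prod_{i=1}^{20}Q^{-w_i^2}+D^2.
\]
There are at most $Q/m$ primes of degree $m$, each with at most $d+1$ classes. Summing over $T$ with \eqref{eq:weights}, we find
\[
\Bigl(\frac dQ\Bigr)^2|S_Q|\ll qQ\,q^\gamma\Bigl(\frac dQ\Bigr)^4+d^{20}D^2.
\]
So $|S_Q|\ll (d/Q)\,qd\,q^\gamma+D^{O(1)}$. Now sum over the powers $Q$ of $q$ with $d<Q\leq D^2$.
\end{proof}

\paragraph{Large minimal models.} Suppose now that $g^2+b_2(X_0)>d$. Then $g\geq1$.

Let $W_0\subseteq V$ be spanned by the $\widetilde E$, where $E$ is the pullback of a divisor on $X_0$ which is defined over $\FF_q$ and has $E\cdot F=0$. For a closed point $p$ of $\PP^1$, let $W_p\subseteq W_0$ be the subspace coming from divisors supported over $p$. The $W_p$ are mutually orthogonal, and by Lemma \ref{lem:betti}
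\begin{equation}\label{eq:vertical}
\sum_p\deg p\cdot\dim W_p\leq b_2(X_0).
\end{equation}
Let $W'$ be the orthogonal complement of their sum in $W_0$. We bound its dimension by Brumer's argument.

\begin{lemma}\label{lem:rank}
For every integer $M\geq1$ we have $\dim W'\ll(b_2(X_0)+gq^{(M-1)/2})/M$.
\end{lemma}
\begin{proof}
Let $l\nmid q$ be a prime number. In $H^2(X_{0,\overline{\FF}_q},\QQ_l(1))$, one section from $S$ and all fibre components span a non-degenerate subspace. Let $\theta_j$ be the eigenvalues of Frobenius on its orthogonal complement. They have absolute value $1$ by \cite{Del}. Taking cycle classes shows that at least $\dim W'$ of them equal $1$.

Put $Q=q^m$ and $\nu=\sum_{u\in\PP^1(\FF_Q)}(n_u(Q)-1)$, computed on $X_0$. The trace formula gives
\[
\#X_0(\FF_Q)=Q^2+1+Q\Bigl(2+\nu+\sum_j\theta_j^m\Bigr)+O(gQ^{3/2}).
\]
Counting fibre by fibre gives $(Q+1)^2+Q\nu+O(gQ^{3/2})$ instead. Therefore $|\sum_j\theta_j^m|\ll gq^{m/2}$, and
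\[
M^2\dim W'\leq\sum_j\Bigl|\sum_{m=0}^{M-1}\theta_j^m\Bigr|^2\ll M\,b_2(X_0)+Mgq^{(M-1)/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
If $g^2+b_2(X_0)>d$ and $|S|\geq4q^\gamma$, then $\gamma\ll\Lambda$.
\end{proposition}
\begin{proof}
We may assume $\gamma\geq8\Lambda$. Put $m=\lfloor\gamma-3\Lambda\rfloor\geq\gamma/2$ and $Q=q^m\geq D^4$. By Lemma \ref{lem:betti}, some $u\in\FF_Q^\circ$ has an irreducible fibre $X_u$, and then $\#X_u(\FF_Q)\leq4Q$. So there is a set $T\subseteq S$ of at least $D^3$ sections through one point of this fibre. They also meet over each conjugate of $u$. By \eqref{eq:pair} and \eqref{eq:self}, distinct $\sigma,\tau\in T$ satisfy
\begin{equation}\label{eq:code}
\sigma\cdot\tau\geq m,\qquad\langle v_\sigma,v_\tau\rangle\leq4\Lambda,\qquad|v_\sigma|^2\leq D.
\end{equation}
Let $\EE$ denote the mean over independent uniform $\sigma,\tau\in T$. Write $\pi_W$ for the orthogonal projection onto a subspace $W\subseteq V$. We compare two estimates for
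\[
R=\EE|\pi_{W_0}v_\sigma|^2.
\]

\emph{Lower bounds for $R$.} Let $\sigma_0$ be the image of $\sigma$ in $X_0$. Then $-\sigma_0^2=\omega\cdot\sigma_0\geq0$, and we call the mean of this quantity $y$. We have $|\pi_{W_0}(v_\sigma-v_\tau)|^2=-(\sigma_0-\tau_0)^2$, and $\sigma_0\cdot\tau_0\geq m$ for $\sigma\neq\tau$. Averaging gives $R\geq(y+m)/2$.

If $g\geq2$, let $s$ be the mean of the classes $\sigma_0$. The class $s-\omega/(2g-2)$ is orthogonal to $F$, so its square is non-positive. Since $\omega^2\geq0$, we obtain
\[
\frac m2-\frac y{|T|}\leq s^2\leq\frac y{g-1},
\]
and so $y\geq(g-1)m/4$.

For any $g\geq1$, choose $2g-1$ members of $T$ with the smallest values of $\omega\cdot\sigma_0$. An effective canonical divisor cannot contain them all, because $K_{X_0}\cdot F=2g-2$. Restricting to these curves gives $h^0(K_{X_0})\leq2gy$. Also $K_{X_0}^2=\omega^2-8(g-1)\geq-8g$. Noether's formula then gives $b_2(X_0)\ll g(y+1)$. Altogether
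\begin{equation}\label{eq:R}
R\gg g\gamma,\qquad b_2(X_0)\ll gR.
\end{equation}

\emph{An upper bound for $R$.} Put $Z=\langle v_\sigma,v_\tau\rangle$. Then $\EE Z^3=|\EE\,v_\sigma^{\otimes3}|^2\geq0$. By \eqref{eq:code},
\[
\EE|Z|^3\leq2\,\EE\max\{Z,0\}^3\leq2\bigl((4\Lambda)^3+D^3/|T|\bigr)\ll\Lambda^3.
\]
Hence $|\EE\,v_\sigma\otimes v_\sigma|^2=\EE Z^2\ll\Lambda^2$. Pair the tensor $\EE\,v_\sigma\otimes v_\sigma$ with $\pi_W$. Cauchy--Schwarz shows that for every subspace $W$
\begin{equation}\label{eq:moment}
\EE|\pi_Wv_\sigma|^2\ll\Lambda\sqrt{\dim W}.
\end{equation}

For a single $W_p$ there is a better estimate. Partition $T$ into at most $D$ sets $T'$, according to the component that $\sigma_0$ meets over $p$. By \eqref{eq:pair}, $\pi_{W_p}v_\sigma$ is constant on each $T'$. Its squared length is therefore at most $|v_{T'}|^2\leq4\Lambda+D/|T'|$. It follows that
\begin{equation}\label{eq:oneprime}
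\EE|\pi_{W_p}v_\sigma|^2\leq4\Lambda+D^2/|T|\ll\Lambda.
\end{equation}

Put $M=\lfloor\frac12\log_qR\rfloor+1$. There are $O(\sqrt R)$ closed points of degree less than $M$, and we apply \eqref{eq:oneprime} to each of them. The other $W_p$, together with $W'$, span a space of dimension $O(gR/M)$, by \eqref{eq:vertical}, Lemma \ref{lem:rank} and \eqref{eq:R}. To this space we apply \eqref{eq:moment}. We obtain $R\ll\Lambda\sqrt R+\Lambda\sqrt{gR/M}$, that is,
\[
R\ll\Lambda^2+g\Lambda^2/M.
\]

By \eqref{eq:R} we have $d<g^2+b_2(X_0)\ll R^2$ and $\gamma\ll R$. So $D\ll qR^9$, and $\Lambda\ll M\ll R^{1/4}$. The last display becomes $R\ll\sqrt R+g\Lambda$, whence $R\ll g\Lambda$. Comparing with \eqref{eq:R} gives $\gamma\ll\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma\ll\Lambda$, then \eqref{eq:basic} gives $|S|\leq D^{O(1)}$. So Propositions \ref{prop:small} and \ref{prop:large} show that $|S|\ll qd\,q^\gamma+D^{O(1)}$ in all cases. Every fixed power of $\gamma+1$ is $O(2^\gamma)$. Hence there is an absolute constant $c_1$ with
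\[
|S|\ll qd\,q^\gamma+(qd)^{c_1}.
\]
This suffices if $q\leq d^5$. It also suffices if $q>d^5$ and $\gamma\geq2c_1$. In the remaining case, \eqref{eq:basic} has $B\ll d^4\leq q^{4/5}$ and $\eta\log q\ll q$. The last part of Lemma \ref{lem:sieve} then gives $|S|\ll q^{1+\gamma}$.
\end{proof}

\paragraph{Affine curves.} We homogenize as in \cite{EV,CCDN,Ver}.

\begin{proof}[Proof of Theorem \ref{thm:aff}]
We may assume that $f$ is absolutely irreducible and $d\geq2$. The Schwartz--Zippel lemma gives $\Naff(f;\ell)\leq dq^{h+1}$. This suffices if $h=0$. If $h\geq1$ and $q^h\leq6dh$, then $q^h\ll d^2$ and the same bound is $O(d^5)$.

So let $h\geq 1$ and $q^h>6dh$. Then $f$ is non-zero at some point of height at most $h$. Translation by this point preserves the count, so we may assume that the constant term $f_0$ is non-zero. If $\deg f_0>3dh$, then the homogenization of $f$ has $e>3dh$, and there are $O(d^2)$ points. Otherwise $\deg f_0<q^h/2$, and some prime $p$ of degree $h$ does not divide $f_0$.

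Let $f_i$ be the homogeneous parts of $f$. The form $\sum_ip^if_i(x_1,x_2)x_0^{d-i}$ is primitive and absolutely irreducible, and it has $e\geq dh$. It vanishes at $(p:x_1:x_2)$ whenever $f(x_1,x_2)=0$. Apply Theorem \ref{thm:main} to it with $\gamma=h/d$.
\end{proof}

\section{Lower bounds}

\paragraph{The main terms.} We first show that the factor $qd$ is needed at arbitrarily large heights.

\begin{proposition}\label{prop:sharp}
Let $q$ be any prime power and let $k\geq1$.
\begin{enumerate}
\item[(i)] Some irreducible polynomial $f$ of degree $d=q^k$ has $\Naff(f;\ell)\geq qd\,q^{(\ell-1)/d}$ for infinitely many $\ell$.
\item[(ii)] Some irreducible form $f$ of degree $d=q^{2k}+1$ has $N(f;\ell)\gg qd\,q^{2(\ell-1)/d}$ for infinitely many $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $G(x)=\prod_{\alpha\in\FF_q[t]_{<k}}(x-\alpha)$. By a result of Carlitz \cite[Ch.\,3]{Gos}, $G(t^k)$ divides $G(x)$ for all $x\in\FF_q[t]$. Take $f=G(t^k)y-G(x)$. For $n\geq1$, each $x$ of degree at most $k+n$ gives a point of height at most $dn$. There are $qd\,q^n$ such $x$.

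(ii) With $\alpha,\beta$ running over $\FF_q[t]_{<k}$, put
\[
G_1=\prod_{\alpha,\beta}\bigl((t^k+\alpha)x+\beta y\bigr),\qquad G_2=\prod_{\alpha,\beta}\bigl(\alpha x+(t^k+\beta)y\bigr).
\]
The roots $(x:y)$ of $G_1$ have $\deg x<\deg y$, and those of $yG_2$ have $\deg y<\deg x$. So the primitive part $f$ of $zG_1-yG_2$ is irreducible. The curve is parametrized by $(xG_1:yG_1:yG_2)$, injectively away from the roots of $G_1$.

Let $x,y$ be coprime and let $p$ be a prime of degree $m\leq2k$. Call $p$ good for $(x:y)$ if $(\alpha,\beta)\mapsto\alpha x+\beta y$ is surjective modulo $p$. In that case $p$ divides $(d-1)/|p|$ factors of each $G_i(x,y)$.

Pair two residues modulo $p$ by taking the coefficient of $t^{m-1}$ in their reduced product. This pairing is perfect. For $m>k$, the orthogonal complement of $\FF_q[t]_{<k}$ is $\FF_q[t]_{<m-k}$. So if $p$ is bad, then $m>k$ and $(x:y)\bmod p$ has a representative in $\FF_q[t]_{<m-k}^2$. This holds for a proportion at most $2q^{m-2k-1}$ of the projective line modulo $p$.

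There are $q^{2n+1}+1$ points $(x:y)$ of height at most $n$, and by M\"obius inversion they equidistribute modulo each $p$ as $n\to\infty$. So the mean of $\sum_{p\text{ bad}}\deg p/|p|$ is at most $4/q+o(1)$. Also $\sum_{\deg p\leq2k}\deg p/|p|=2k-O(1/q)$. Hence, for large $n$, at least half of the points satisfy
\[
\deg\gcd(G_1(x,y),G_2(x,y))\geq(d-1)(2k-O(1/q)).
\]
Their images have height at most $h=dn-(d-1)k+O(d/q)$. Since $q^{2h/d}\ll q^{2n}/d$, the claim follows.
\end{proof}

\begin{remark}
Let $q=d^2$. The absolutely irreducible curve $x^d+ty^d=x+t^dy$ contains the points $(\alpha+\zeta^dt,\ \zeta+\beta t)$ with $\alpha,\beta\in\FF_d$ and $\zeta\in\FF_q$. These are $d^4$ points of height at most $1$. So $c\geq4$ in Theorems \ref{thm:proj} and \ref{thm:aff}.
\end{remark}

\paragraph{Additive curves.} We turn to Theorem \ref{thm:lower}. Fix positive integers $a,\beta$ with $a<q^\beta$. Let $\mathcal P_b$ be the space of forms of degree $b$ in $Y_0,Y_1,Y_2$ over $\overline K$, and let $\phi$ raise the coefficients of a form to the $q$-th power. For $j\in\ZZ$ put
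\[
t_j=t^{q^j},\qquad\lambda_j=t_j^2Y_0-t_jY_1+Y_2,\qquad w_j=(1,\ t_j+t_{j+\beta},\ t_jt_{j+\beta}).
\]
Any three of the $\lambda_i$ are linearly independent. Moreover $\lambda_i(w_j)=(t_i-t_j)(t_i-t_{j+\beta})$ vanishes exactly when $i\in\{j,j+\beta\}$.

For $b\leq a$, the values at $w_0$ of the monomials of degree $b$ are polynomials in $t$ of distinct degrees. Their Moore determinant \cite[Ch.\,1]{Gos} is therefore non-zero. In other words,
\begin{equation}\label{eq:moore}
\text{any $\tbinom{b+2}2$ consecutive points $w_j$ impose independent conditions on $\mathcal P_b$.}
\end{equation}

Put $n=\binom{a+2}2$, and write $n=r+s+\beta+2$ with positive integers $r,s$. Let $z\in\mathcal P_a$ be a non-zero form vanishing at the $n-1$ points $w_j$ with $-\beta-r\leq j\leq s$. Then $z_i=\phi^iz$ vanishes at $w_j$ for $i-\beta-r\leq j\leq i+s$. By \eqref{eq:moore} it vanishes at neither neighbour of this range. By triangularity, $z_0,\dots,z_{n-1}$ is a basis of $\mathcal P_a$. Counting dimensions gives
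\[
W:=\{x\in\mathcal P_a\mid x(w_j)=0\text{ for }-\beta\leq j\leq s\}=\langle z_0,\dots,z_r\rangle.
\]

\begin{lemma}\label{lem:additive}
Assume $n>2r$. Let $U\subseteq W$ be spanned by forms whose coefficients are polynomials in $\FF_q[t]$ of degree at most $h$. Suppose that
\begin{enumerate}
\item[(a)] the space $\sum_{0\leq i<n-r}\phi^iU$ contains one of $z_0,\dots,z_{n-1}$, and
\item[(b)] neither $w_{-\beta-1}$ nor $w_{s+1}$ is a common zero of $U$.
\end{enumerate}
Then some absolutely irreducible curve of degree $q^r$ over $K$ has at least $q^n$ points in $\FF_q[t]^2$ of height at most $h+r$.
\end{lemma}
\begin{proof}
To $x=\sum_{i<n}c_iz_i$ attach the additive polynomial $A_x(Z)=\sum c_iZ^{q^i}$. For $x\in W$ and $0\leq i<n-r$ we have $A_{\phi^ix}=A_x^{q^i}$. So by (a), the $A_x$ with $x\in U$ have no common non-zero root. By (b), neither $c_r$ nor $c_0$ vanishes identically on $U$.

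Choose a generator $x$ of $U$ with $c_r\neq0$. We want $y\in U$ with $c_0\neq0$ such that $A_y$ vanishes at no non-zero root of $A_x$. This excludes at most $q^r$ hyperplanes of $U$. Among the combinations of the generators with coefficients in $\FF_q[t]_{<r+1}$, each hyperplane contains a proportion at most $q^{-r-1}$. So there is such a $y$ with coefficients of degree at most $h+r$.

The map $Z\mapsto(A_x(Z),A_y(Z))$ is injective and separable. Its image is therefore an irreducible curve of degree $q^r$ over $\overline K$.

Let $\xi$ be one of the $q^n$ linear functionals on $\mathcal P_a$ that take values in $\FF_q$ on the monomials. Then $\xi(z_i)=\xi(z)^{q^i}$. Hence $\xi(z)$ determines $\xi$, and the image of $Z=\xi(z)$ is $(\xi(x),\xi(y))$. This gives $q^n$ distinct points in $\FF_q[t]^2$ of height at most $h+r$. By Lemma \ref{lem:descent}, the curve is defined over $K$.
\end{proof}

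We need $h$ to be much smaller than $q^r$. The conditions defining $W$ involve $t_{-\beta},\dots,t_{s+\beta}$. However, a factor $\lambda_j$ forces vanishing at $w_{j-\beta}$ and $w_j$ while involving only $t_j$. This lets us find $U$ using only $t_0,\dots,t_s$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Take $a=3$, $\beta=1$, $s=3$ and $r=4$, so that $n=10$. Let
\[
U=\langle\lambda_0\lambda_1\lambda_3,\ \lambda_0\lambda_2\lambda_3\rangle.
\]
Both forms vanish at $w_{-1},\dots,w_3$, and (b) is clear. For (a), it suffices to show that the eight forms $\lambda_i\lambda_{i+1}\lambda_{i+3}$ and $\lambda_i\lambda_{i+2}\lambda_{i+3}$ with $0\leq i\leq3$ are independent, since they then span $\langle z_0,\dots,z_7\rangle$.

Two of them, $\lambda_1\lambda_2\lambda_4$ and $\lambda_2\lambda_4\lambda_5$, are independent modulo $\lambda_3$. The other six are $\lambda_3$ times
\[
\lambda_0\lambda_1,\quad\lambda_1\lambda_4,\quad\lambda_4\lambda_6,\quad\lambda_6\lambda_5,\quad\lambda_5\lambda_2,\quad\lambda_2\lambda_0.
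\]
Regard the determinant of these quadrics as a polynomial in independent variables $t_j$. It is non-zero, because setting $t_0=t_1$, $t_4=t_6$ and $t_5=t_2$ gives the six quadratic monomials in three independent linear forms. It has degree at most $4<q$ in each variable, so it stays non-zero at $t_j=t^{q^j}$.

Lemma \ref{lem:additive} gives a curve of degree $d=q^4$ with $q^{10}=qd^{9/4}$ points of height at most $2(1+q^2+q^3)+4\leq3q^3$. With $\ell=3q^3+1$ we have $q^{2(\ell-1)/d}=q^{6/q}\ll1$.

(ii) Take $\beta=2k$ and $a=25\beta$. Then $a<q^\beta$ because $k\geq4$. Choose $r,s$ with $r-s\in\{k+1,k+2\}$. Then
\[
n-2r=\beta+2-(r-s)\geq k,\qquad k^2\leq r\leq700k^2,\qquad4\beta\leq s\leq n/2-1.
\]
Put $G=\prod_{j=0}^{\beta-1}\lambda_j\lambda_{s-j}$ and
\[
U=G\cdot\{x\in\mathcal P_{a-2\beta}\mid x(w_j)=0\text{ for }0\leq j\leq s-\beta\}.
\]
The form $G$ vanishes at $w_j$ for $-\beta\leq j<0$ and for $s-\beta<j\leq s$. So $U\subseteq W$.

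Let $I$ be the homogeneous ideal of the points $w_j$ with $-\beta\leq j\leq s+2\beta$. Their number satisfies
\[
s+3\beta+1\leq\frac n2+3\beta\leq\binom{19\beta+1}2.
\]
By \eqref{eq:moore}, any $s+3\beta+1$ consecutive points impose independent conditions in degree $19\beta-1$, and so in all higher degrees. Since $G$ is non-zero at $w_{-\beta-1}$ and $w_{s+1}$, this proves (b). By Castelnuovo--Mumford regularity it also shows that $I$ is generated in degrees at most $19\beta$. Thus $I_a=\mathcal P_{6\beta}I_{19\beta}$.

The forms $G,\phi^\beta G,\phi^{2\beta}G$ have degree $2\beta$ and are products of disjoint sets of $\lambda_j$. So they have no common zero, and by Macaulay's theorem their ideal contains all forms of degree at least $6\beta-2$. For $0\leq i\leq2\beta$ we have $\phi^i(G)I_{a-2\beta}\subseteq\phi^iU$. Therefore
\[
z_{2\beta}\in I_a\subseteq U+\phi^\beta U+\phi^{2\beta}U,
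\]
which proves (a).

The coefficients of $G$ have degree at most $4q^s$. The condition at $w_j$ is a linear equation with coefficients of degree at most $2aq^{j+\beta}$. By Cramer's rule we may take $h=4(a+1)q^s$. Lemma \ref{lem:additive} gives a curve of degree $d=q^r$ with $q^n\geq q^kd^2$ points of height at most $\ell-1=h+r$. Finally $(\ell-1)/d\ll kq^{-k-1}$, so $q^{2(\ell-1)/d}\ll1$.
\end{proof}

\end{document}
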